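\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\nak}{$^{23}$Na$^{40}$K}

\begin{document}

\title[]{Optimal Two-Photon Pathway to Ground State Molecules of $^{23}$Na$^{40}$K at Finite Laser Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how efficiently triplet Feshbach molecules can be transferred to the singlet ground state through a spin-orbit mixed complex, given the pulse energy of the weak up-leg laser. The answer is a closed formula. It bounds all pulse shapes, chirps and detunings for any hyperfine structure, and for a bare singlet-triplet pair it is attained with a hyperbolic secant pulse. Transfer through a single spectral line falls short of this limit, since a line carries only part of the triplet strength. We identify a pathway that recovers the remainder: both lasers are tuned into the gap between the mixed levels, where the down-leg laser polarizes the ground state into the deperturbed triplet level. In the spectroscopic model of the ${\rm B}^1\Pi|v{=}12\rangle{\sim}{\rm c}^3\Sigma^+|v{=}35\rangle$ complex of \nak, with the open-channel spin state and an up-leg Rabi frequency of $2\pi\times4$~MHz applied for $50\,\mu$s, we prove an efficiency of at least 99.17\%. With the same up-leg energy no pulse sequence exceeds 99.29\%, and no three-level transfer through a single line exceeds 98.93\%. The results are theoretical, and the gain comes at the price of a narrower two-photon resonance.
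\end{abstract}

\maketitle

\section{Introduction}

The assembly of polar molecules from ultracold atoms has brought dipolar matter into the quantum regime. Its decisive step is a coherent two-photon transfer from a weakly bound Feshbach state to the rovibrational ground state~\cite{Ni2008,Danzl2010}, usually by stimulated Raman adiabatic passage (STIRAP)~\cite{Vitanov2017}. Each molecule lost in this step leaves a hole in a Fermi sea or a defect in an array, and detection requires a second transfer. The best efficiency known to us, 98.7(1)\% in RbCs, was limited by the available laser intensity~\cite{Maddox2024}. It is thus important to know how much transfer a given amount of light can provide.

In the present work we consider \nak. Park, Will and Zwierlein~\cite{Park2015a} found a pathway through a ${\rm B}^1\Pi{\sim}{\rm c}^3\Sigma^+$ level of 64\% triplet character and resolved its hyperfine structure. STIRAP via this level reached 75\%~\cite{Park2015b}. Later studies explored another intermediate state~\cite{Seesselberg2018}, the interplay of resonant and detuned STIRAP~\cite{Liu2019}, and closed-channel dominated molecules with filtered lasers~\cite{Bause2021}. The weak link of the pathway is the up-leg, whose Franck-Condon factor is about a hundred times smaller than that of the down-leg~\cite{Park2015a}.

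Optimal transfer through one decaying level has been studied in detail~\cite{Yuan2012,Stefanatos2021,Stefanatos2022}. For several intermediate levels there are conditions for adiabatic transfer~\cite{Vitanov1999} and recent pulse optimizations~\cite{Dimitrov2026,Dong2026}. Closest to our problem is the work of Yuan, Koch, Salamon and Tannor~\cite{Yuan2012}. Using a solution from magnetic resonance by Khaneja {\it et al}~\cite{Khaneja2003}, they obtained the optimum for a chain with two consecutive decaying levels. Their solution assumes that these levels are degenerate and that both outer fields are unlimited. It therefore does not describe a molecule with a weak up-leg.

We here obtain the exact optimum at every up-leg pulse energy and every singlet-triplet detuning. We then show how to approach it with continuous lasers in the presence of hyperfine structure. The two ingredients of the new pathway are familiar. Detuned Raman pulses have been used to create ground state molecules~\cite{Cairncross2021}, and tune-out frequencies, at which a light shift vanishes, are known for atoms~\cite{LeBlanc2007} and for NaK~\cite{Bause2020}. What we add is that the tune-out frequency inside a mixed complex restores the undiluted triplet coupling and gives a nearly optimal transfer.

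The efficiency limit is derived in section~\ref{s:limit}. In section~\ref{s:pulses} we construct a pulse sequence with constant up-leg power and bound its efficiency from below. In section~\ref{s:nak} we apply both results to \nak.

\section{Efficiency limit of singlet-triplet transfer}
\label{s:limit}

\subsection{Model and result}

We use the description of the excited complex given in~\cite{Park2015a}, in which the angular momentum $J$ excluding nuclear spins is conserved. We omit the weak $L$-uncoupling and the distant ${\rm b}^3\Pi_{1,2}$ levels. The up-leg drives only ${\rm a}^3\Sigma^+\to{\rm c}^3\Sigma^+$, and the down-leg only ${\rm B}^1\Pi\leftrightarrow{\rm X}^1\Sigma^+$. The rotating wave approximation is made, spontaneous emission counts as loss, and $\hbar=1$. The states then form a chain of four groups:
\begin{enumerate}
\item the Feshbach state $|{\rm F}\rangle$, with amplitude $c_{\rm F}$, and all excited levels with $J\neq1$;
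\item the deperturbed triplet levels with $J=1$, with amplitude vector $e_{\rm c}$ and decay rate $\Gamma_{\rm c}$;
\item the deperturbed singlet levels with $J=1$, with amplitude vector $e_{\rm B}$ and decay rate $\Gamma_{\rm B}$;
\item the sublevels of ${\rm X}^1\Sigma^+|v{=}0,J{=}0\rangle$, among them the target $|{\rm G}\rangle$.
\end{enumerate}
The up-leg connects $|{\rm F}\rangle$ to group (ii) with total Rabi frequency $\Omega_1(t)=2w_1(t)$. Spin-orbit coupling of strength $\xi$ connects (ii) and (iii). The down-leg, with Rabi frequency $\Omega_2(t)=2w_2(t)$, connects (iii) and (iv). Both fields may be complex, and the Hamiltonian within each group is arbitrary.

The molecule starts in $|{\rm F}\rangle$, and $\eta$ denotes the final population of $|{\rm G}\rangle$. The only constraint on the lasers is $\int|\Omega_1|^2{\rm d}t\le{\cal A}$, which limits the up-leg pulse energy. We define
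\begin{equation}
\epsilon=\frac{4\Gamma_{\rm c}}{\cal A},\qquad \chi=\frac{4\xi^2}{\Gamma_{\rm c}\Gamma_{\rm B}},\qquad q=\sqrt{1+\chi}.
\end{equation}
Our first result is that every pulse sequence obeys $\eta\le\eta_{\rm max}$, where
\begin{equation}
\label{eq:max}
\frac{1}{\eta_{\rm max}}=\left\{
\begin{array}{ll}
\displaystyle(1+\epsilon)\left(1+\frac{1+\epsilon}{\chi\epsilon}\right), & \epsilon\ge1/q,\\[3mm]
\displaystyle\frac{q+1}{q-1}, & \epsilon\le1/q.
\end{array}\right.
\end{equation}
The bound is sharp. For one triplet and one singlet level with $\Gamma_{\rm c}\le\Gamma_{\rm B}$ and any energies $E_{\rm c}$, $E_{\rm B}$, the supremum of $\eta$ over bounded pulses of finite length equals $\eta_{\rm max}$.

The value on the second line is the limit found in~\cite{Khaneja2003,Yuan2012} for unlimited fields. Equation~(\ref{eq:max}) shows that this limit is reached at the finite energy ${\cal A}=4q\Gamma_{\rm c}$, and gives the optimum at all lower energies. The detuning $E_{\rm B}-E_{\rm c}$, which sets the mixing of the observed lines, does not enter.

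\subsection{Derivation of the bound}

Let $X(t)\in[0,1]$ be the net population that has passed from group (i) to group (ii). Let $I_{\rm c}=\int\|e_{\rm c}\|^2{\rm d}t$ and $I_{\rm B}=\int\|e_{\rm B}\|^2{\rm d}t$, integrated over the sequence. Group (i) holds at most $1-X$, so that
\begin{equation*}
\dot X\le2|w_1|\,|c_{\rm F}|\,\|e_{\rm c}\|\le2|w_1|\sqrt{1-X}\,\|e_{\rm c}\|.
\end{equation*}
We write the final value of $X$ as $2D-D^2$, with $D=1-\sqrt{1-X}$. Integration gives $D\le\int|w_1|\,\|e_{\rm c}\|{\rm d}t$. (If $X$ reaches 1, add a small constant under the root and let it tend to zero.) By the Cauchy-Schwarz inequality,
\begin{equation}
\label{eq:cs}
\Gamma_{\rm c}I_{\rm c}\ge\epsilon D^2.
\end{equation}
The population balance, taken once across the up-leg link and once across the spin-orbit link, yields
\begin{eqnarray}
\eta\le2D-D^2-\Gamma_{\rm c}I_{\rm c}-\Gamma_{\rm B}I_{\rm B},\label{eq:b1}\\
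\eta\le2\xi\sqrt{I_{\rm c}I_{\rm B}}-\Gamma_{\rm B}I_{\rm B}.\label{eq:b2}
\end{eqnarray}
We add these with weights $\mu$ and $1-\mu$ and maximize over $I_{\rm B}$:
\begin{equation}
\label{eq:mu}
\eta\le\mu(2D-D^2)-m\,\Gamma_{\rm c}I_{\rm c},\qquad m=\mu-\frac{\chi}{4}(1-\mu)^2.
\end{equation}
The coefficient $m$ increases on $0\le\mu\le1$ and vanishes at $\mu_0=(q-1)/(q+1)$. The choice $\mu=\mu_0$ proves the second line of~(\ref{eq:max}). For $\epsilon\ge1/q$ we choose
\begin{equation}
\label{eq:muopt}
\frac1\mu=1+\frac{2(1+\epsilon)}{\chi\epsilon}.
\end{equation}
This $\mu$ equals $\mu_0$ at $\epsilon=1/q$ and increases with $\epsilon$, so $m\ge0$. Inserting~(\ref{eq:cs}) into~(\ref{eq:mu}) and maximizing over $D$ gives $\eta\le\mu^2/(\mu+\epsilon m)$, that is,
\begin{equation*}
\frac1\eta\ge\frac{1+\epsilon}{\mu}-\frac{\chi\epsilon}{4}\left(\frac1\mu-1\right)^2=1+\epsilon+\frac{(1+\epsilon)^2}{\chi\epsilon}.
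\end{equation*}
This is the first line of~(\ref{eq:max}).

The steps leading to~(\ref{eq:cs}) and~(\ref{eq:b1}) also apply to a three-level system. If its intermediate line has width $\Gamma_{\rm c}$ and carries a fraction $f$ of $|\Omega_1|^2$, they give
\begin{equation}
\label{eq:line}
\eta\le\frac{1}{1+\epsilon/f}.
\end{equation}
At high efficiency, the use of one line thus multiplies the least possible loss by $1/f$.

\subsection{Pulses that attain the bound}

Consider the bare pair, with the zero of energy at $E_{\rm c}$, and let $\epsilon>1/q$. With $\mu$ from~(\ref{eq:muopt}), set
\begin{equation*}
k=\frac{(1-\mu)\xi^2}{\Gamma_{\rm B}},\qquad D=\frac{2}{(1+\epsilon)(1+\mu)},\qquad\beta=\frac{\Gamma_{\rm c}}{\epsilon D}.
\end{equation*}
Here $D<1$, because $D=1$ at $\epsilon=1/q$ and $D$ decreases with $\epsilon$. Since $\chi\epsilon(1-\mu)=2\mu(1+\epsilon)$, we have
\begin{equation}
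\label{eq:id}
\Gamma_{\rm c}+2k=\beta(2-D),\qquad k(1+\mu)=\beta\mu,\qquad\mu D=\eta_{\rm max}.
\end{equation}

Equality in the bound calls for $w_1$, $e_{\rm c}$ and $e_{\rm B}$ to be proportional. We therefore put $w_1=\beta y$, $e_{\rm c}=-{\rm i}y$ and $e_{\rm B}=-ky/\xi$, with real $y(t)$. The equations $\dot c_{\rm F}=-{\rm i}w_1^*e_{\rm c}$ and $\dot e_{\rm c}=-\Gamma_{\rm c}e_{\rm c}/2-{\rm i}\xi e_{\rm B}-{\rm i}w_1c_{\rm F}$ become
\begin{equation*}
\dot c_{\rm F}=-\beta y^2,\qquad\dot y=(\beta c_{\rm F}-\Gamma_{\rm c}/2-k)\,y.
\end{equation*}
With $\tau=\Gamma_{\rm c}t/2\epsilon$, they are solved by
\begin{equation}
c_{\rm F}=1-\frac D2(1+\tanh\tau),\qquad y=\frac{D}{2\cosh\tau}.
\end{equation}
The up-leg pulse $\Omega_1=(\Gamma_{\rm c}/\epsilon)\,{\rm sech}\,\tau$ has area $2\pi$ and $\int\Omega_1^2{\rm d}t={\cal A}$.

It remains to show that a bounded down-leg field produces this motion. The singlet equation fixes the product $V=w_2c_{\rm G}$ as
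\begin{equation*}
V={\rm i}\left[\dot e_{\rm B}+\left(\Gamma_{\rm B}/2+{\rm i}E_{\rm B}\right)e_{\rm B}+{\rm i}\xi e_{\rm c}\right],
\end{equation*}
which is bounded by a constant times $y$. The population $|e_{\rm B}|^2+|c_{\rm G}|^2$ grows at the rate $(2k-\Gamma_{\rm B}k^2/\xi^2)y^2=-\mu\dot c_{\rm F}$. Hence
\begin{equation}
\label{eq:cg}
|c_{\rm G}|^2=\mu(1-c_{\rm F})-k^2y^2/\xi^2\ge\mu(1-D)(1-c_{\rm F}).
\end{equation}
We used $y^2\le D(1-c_{\rm F})$ and $k^2/\xi^2\le\mu$, the latter following from $m\ge0$ and $\Gamma_{\rm c}\le\Gamma_{\rm B}$. The phase of $c_{\rm G}$ is obtained by integrating $\dot c_{\rm G}/c_{\rm G}=-{\rm i}V^*e_{\rm B}/|c_{\rm G}|^2$, whose real part agrees with~(\ref{eq:cg}). The field $w_2=V/c_{\rm G}$ is then bounded, and $|c_{\rm G}|^2\to\mu D=\eta_{\rm max}$ as $t\to\infty$.

The state tends to $|{\rm F}\rangle$ as $t\to-\infty$, and the evolution never increases the distance between two states. Truncating the pulses therefore changes $\eta$ by arbitrarily little. For $\epsilon\le1/q$, the same pulses with an energy just below $4q\Gamma_{\rm c}$ approach the second line of~(\ref{eq:max}). This completes the proof.

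For NaK at percent-level loss, these pulses are shorter than a nanosecond and need $\Omega_2$ of order $\xi$. We now turn to a sequence suited to continuous lasers.

\section{Raman transfer at constant up-leg power}
\label{s:pulses}

\subsection{Pulse sequence}

We fix the polarizations and give all excited levels the same width $\Gamma$. Their amplitudes are collected in a vector $e$, and their Hamiltonian $H$ is real and symmetric. The lasers couple $|{\rm F}\rangle$ and $|{\rm G}\rangle$ to real vectors $a$ and $b$, where $b$ and the $J=1$ part of $a$ have unit norm. If both lasers address the energy $\omega$, then
\begin{eqnarray}
\dot c_{\rm F}=-{\rm i}w_1^*a^\dagger e,\qquad\dot c_{\rm G}=-{\rm i}w_2^*b^\dagger e,\label{eq:low}\\
\dot e=-Ke-{\rm i}w_1c_{\rm F}a-{\rm i}w_2c_{\rm G}b,\qquad K=\Gamma/2+{\rm i}(H-\omega).\label{eq:exc}
\end{eqnarray}
The matrix $R=K^{-1}$ is symmetric and satisfies $R+R^\dagger=\Gamma R^\dagger R$. We characterize the pathway by
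\begin{equation}
z=a^\dagger Rb,\qquad\sigma=\frac{|z|}{\|Rb\|},\qquad g=\Gamma\|Ra\|.
\end{equation}
The vector $Rb$ is the excited state that the down-leg mixes into $|{\rm G}\rangle$, and $\sigma$ is its overlap with the state excited by the up-leg. The number $g$ measures direct scattering of up-leg light.

The up-leg has constant amplitude $|w_1|=w$ for a time $T$, so that $\epsilon=\Gamma/w^2T$. We prescribe the motion and solve for the fields, as is done in inverse engineering~\cite{Laforgue2022}. For a ramp fraction $0<\rho\le1$, let
\begin{equation*}
y(t)=y_0\min(1,t/\rho T),\qquad Y(t)=w\int_0^ty\,{\rm d}t',
\end{equation*}
with $y_0=D/[wT(1-\rho/2)]$, so that $Y(T)=D$. We now choose
\begin{equation}
D=\frac{1}{1+\epsilon'},\qquad\epsilon'=\frac{\epsilon}{\sigma^2}\,\frac{1-2\rho/3}{(1-\rho/2)^2}.
\end{equation}
We assume $g^2/2\epsilon<1-D$ and $\nu\equiv g^2/\epsilon+g^2/\sigma^2+2\epsilon'<1$.

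The trial state $\tilde\psi=(\tilde c_{\rm F},\tilde e,\tilde c_{\rm G})$ and the fields are defined, with $x=|\tilde c_{\rm F}|$ and $p=|\tilde c_{\rm G}|^2$, by
\begin{equation}
\label{eq:trial}
\tilde e=-{\rm i}\left(wx\,Ra+\frac yz\,Rb\right),\qquad w_1=\frac{wx}{\tilde c_{\rm F}},\qquad w_2=\frac{y}{z\tilde c_{\rm G}}.
\end{equation}
The moduli in~(\ref{eq:low}) are satisfied exactly if
\begin{equation}
\label{eq:xp}
\dot x=-\frac{g^2}{2\epsilon T}\,x-wy,\qquad\dot p=2\kappa wxy-\frac{\Gamma y^2}{\sigma^2},
\end{equation}
where $x(0)=1$, $p(0)=0$ and $\kappa=-\cos(2\arg z)$. The phases follow from the imaginary parts of
\begin{equation*}
\dot{\tilde c}_{\rm F}/\tilde c_{\rm F}=-w^2a^\dagger Ra-wy/x,\qquad
\dot{\tilde c}_{\rm G}/\tilde c_{\rm G}=-{\rm i}(y/z)^*b^\dagger\tilde e/p.
\end{equation*}
In particular, the up-leg has a constant frequency, and only the down-leg is shaped.

Since ${\rm Re}\,z=(\Gamma/2)(Ra)^\dagger Rb$, we have $1-\kappa\le g^2/2\sigma^2$. The first equation in~(\ref{eq:xp}) gives $x\ge1-g^2/2\epsilon-Y>0$. The second then gives
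\begin{equation*}
p\ge\kappa Y(2-g^2/\epsilon-Y)-\frac{\Gamma}{\sigma^2}\int_0^ty^2{\rm d}t'.
\end{equation*}
The last term is at most $2\epsilon'Y$, and it equals $\epsilon'D^2$ at $t=T$. Therefore
\begin{equation}
\label{eq:P}
p\ge Y(2-\nu-Y),\qquad p(T)\ge P\equiv\frac{1}{1+\epsilon'}-\frac{g^2}{\epsilon}-\frac{g^2}{2\sigma^2}.
\end{equation}
Together with $y^2\le2y_0Y/w\rho T$, this shows that $|w_2|=y/(|z|\sqrt p)$ is bounded.

\subsection{Analysis of the error}

The trial state fails to be an exact solution in three ways. It starts with $\tilde e(0)\neq0$, and it leaves the residual $\dot{\tilde e}$ in~(\ref{eq:exc}). If other nuclear spin states of the ground level are included, it also leaves a residual $r_{\rm n}$ in their equations. We define
\begin{equation*}
\Delta^2=\|\tilde e(0)\|^2+\frac1\Gamma\int_0^T\|\dot{\tilde e}\|^2{\rm d}t,\qquad\Delta_{\rm n}=\int_0^T\|r_{\rm n}\|{\rm d}t.
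\end{equation*}
From~(\ref{eq:trial}) and $|\dot x|\le2/T$,
\begin{equation}
\label{eq:Delta}
\Delta^2\le\left(\frac{wg}{\Gamma}\right)^2+\frac{1}{\Gamma T}\left(\frac{2wg}{\Gamma}+\frac{y_0}{\sigma\sqrt\rho}\right)^2.
\end{equation}

Write the full equations as $\dot\psi=L\psi$, and let $\dot\zeta=-L^\dagger\zeta$ with $\zeta(T)=|{\rm G}\rangle$. The overlap of $\zeta$ with an exact solution is constant, so $|\zeta_{\rm F}(0)|^2=\eta$. The excited part $\zeta_e$ obeys ${\rm d}\|\zeta\|^2/{\rm d}t=\Gamma\|\zeta_e\|^2$. Hence $\|\zeta\|\le1$ and
\begin{equation*}
\|\zeta_e(0)\|^2+\Gamma\int_0^T\|\zeta_e\|^2{\rm d}t\le1-\eta.
\end{equation*}
For the trial state, ${\rm d}(\zeta^\dagger\tilde\psi)/{\rm d}t=\zeta_e^\dagger\dot{\tilde e}+\zeta_{\rm n}^\dagger r_{\rm n}$, where $\zeta_{\rm n}$ is the part of $\zeta$ in the other nuclear spin states. Integration and the Cauchy-Schwarz inequality give our second result,
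\begin{equation}
\label{eq:lower}
\sqrt\eta\ge\sqrt P-\Delta\sqrt{1-\eta}-\Delta_{\rm n}\max_t\|\zeta_{\rm n}\|.
\end{equation}
The same integration shows that $|\zeta^\dagger\tilde\psi|\ge\sqrt P-\Delta-\Delta_{\rm n}$ at all times. As $\tilde\psi$ has no component in the other nuclear spin states,
\begin{equation}
\label{eq:zn}
\|\zeta_{\rm n}\|^2\le1-|\zeta^\dagger\tilde\psi|^2/\|\tilde\psi\|^2.
\end{equation}
Here $\|\tilde\psi\|^2\le1+\|\tilde e\|^2$, because $x^2+p$ decreases at the rate $\Gamma\|\tilde e\|^2$.

For a short ramp and small corrections, the guaranteed efficiency is $1/(1+\epsilon/\sigma^2)$. To approach~(\ref{eq:max}) we thus need a frequency at which $\sigma\approx1$.

\section{Tune-out pathway in \nak}
\label{s:nak}

For the bare pair at $\omega=E_{\rm c}$, one finds $(H-\omega)^{-1}|{\rm B}\rangle=|{\rm c}\rangle/\xi$ whatever the value of $E_{\rm B}$. The singlet contributions of the two mixed levels cancel, and so does the light shift of $|{\rm G}\rangle$. This is the interference of electromagnetically induced transparency~\cite{Fleischhauer2005}, with spin-orbit coupling in the role of the control field. The down-leg then mixes pure triplet character into the ground state, and $\sigma=1$. We now show that this property survives the full level structure.

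\subsection{Fine and hyperfine structure}

We use the constants of the 372~THz complex in table~1 of~\cite{Park2015a}, at a field of 85.7~G. Energies are quoted as ordinary frequencies or wavenumbers, relative to $E_{\rm c}$. We have $\xi=17.685$~GHz and $E_{\rm B}=10.58$~GHz, and we assign the measured width $\Gamma=9$~MHz to all levels. The two $J=1$ features lie at $-13.17$ and $23.75$~GHz.

The $J=0$ matrix of~\cite{Park2015a} has diagonal $(1.079,-1.394)$ and off-diagonal modulus $0.962$, in cm$^{-1}$. Its eigenvalues are $-1.72$ and $1.41$. The $J=2$ matrix becomes tridiagonal when the two ${\rm c}^3\Sigma^+$ states are combined with amplitudes $\sqrt{3/5}$ and $\sqrt{2/5}$. Its diagonal is then $(0.573,0.157,1.314,-1.070)$ and its off-diagonal moduli are $(0.583,0.139,0.962)$. The eigenvalues are $-1.41$, $-0.26$, $0.98$ and $1.67$. No level with $J\ne1$ thus lies within $0.25\,{\rm cm}^{-1}=7.49$~GHz of $E_{\rm c}$. The hyperfine and Zeeman terms have norm at most $(\frac52\times342+5\times28+240)$~MHz, which is below 1.24~GHz.

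Within $J=1$, the electron spin of the triplet projects onto $\vec J/2$. In the basis $|m_J;m_{\rm Na},m_{\rm K}\rangle$, the triplet and singlet blocks are, in MHz,
\begin{equation}
h_{\rm c}=171\,\vec I_{\rm Na}\cdot\vec J-14\,\vec I_{\rm K}\cdot\vec J+120\,J_z,\qquad h_{\rm B}=60\,J_z,
\end{equation}
with $\|h_{\rm c}\|\le0.62$~GHz.

For the Feshbach molecule we take the spin state of the open channel, Na$|1,1\rangle$ and K$|9/2,-9/2\rangle$. In the low-field basis, its triplet part has weight $3/4$ in $|m_S{=}{-}1;3/2,-4\rangle$ and $1/8$ in $|m_S{=}0;1/2,-4\rangle$. A $\pi$-polarized up-leg takes the first component to $J=1$ and $J=2$ with equal weights. It does not take the second to $J=1$. The $J=1$ part of $a$ is therefore the triplet level with spin state
\begin{equation*}
s=|{-}1;3/2,-4\rangle,
\end{equation*}
and the rest of $a$ has squared norm $4/3$. The target is the lowest hyperfine state, $(m_{\rm Na},m_{\rm K})=(3/2,-4)$. A $\sigma^-$ down-leg couples it to the singlet level with the same spin state $s$.

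We tune to $\omega=s^\dagger h_{\rm c}s=-432.5$~MHz, about 12.7~GHz above the lower $J=1$ feature. All $J=1$ levels are then at least 12.1~GHz away, and all others at least 5.8~GHz. Hence
\begin{equation}
\label{eq:g}
\|Ra\|^2\le\frac{1}{12.1^2}+\frac{4/3}{5.8^2}<0.047\ {\rm GHz}^{-2},\qquad g^2\le3.81\times10^{-6}.
\end{equation}

Let $K_{\rm c}$ and $K_{\rm B}$ be the diagonal blocks of $K$ for $J=1$, and let $Q=K_{\rm B}K_{\rm c}/\xi^2$. Substitution into $K(Rb)=b$ verifies that the triplet and singlet parts of $Rb$ are
\begin{equation}
\label{eq:Rb}
(Rb)_{\rm c}=-\frac{\rm i}{\xi}(s+u),\qquad(Rb)_{\rm B}=\frac{K_{\rm c}(s+u)}{\xi^2},
\end{equation}
where $u=-(1+Q)^{-1}Qs$. We have $\|K_{\rm c}\|\le1.06$~GHz and $\|K_{\rm B}\|\le11.1$~GHz. The only off-diagonal element of $h_{\rm c}$ involving $s$ is 209~MHz, leading to $s'=|0;1/2,-4\rangle$, so $\|K_{\rm c}s\|\le0.21$~GHz. It follows that
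\begin{equation*}
\|Q\|\le0.038,\quad\|Qs\|\le0.0075,\quad\|u\|\le0.0078,\quad\xi\|(Rb)_{\rm B}\|\le0.0124.
\end{equation*}
The angle between $Rb$ and the triplet level $s$ is thus below $0.015$, and
\begin{equation}
\label{eq:sigma}
\sigma^2\ge0.9997,\qquad\xi|z|\ge0.992.
\end{equation}

In contrast, the singlet part of any $J=1$ eigenvector is at least $\xi/(24.5\ {\rm GHz})$ times its triplet part, since no eigenvalue is further than 24.5~GHz from a deperturbed singlet level. Every single line therefore has $f\le0.66$. A line that shares the strength with its hyperfine neighbors has a smaller $f$.

Finally, let $\Pi$ project onto the singlet levels with $m_J=-1$ and nuclear spins other than $(3/2,-4)$. These are the levels coupled to the unwanted ground states. We have $\Pi K_{\rm c}s=0$ and $\|\Pi K_{\rm c}s'\|=28$~MHz. Using $u=-Qs-Qu$ in~(\ref{eq:Rb}),
\begin{equation}
\label{eq:PRb}
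\xi^2\|\Pi Rb\|\le(28\times0.0075+1060\times0.038\times0.0078)\ {\rm MHz}<0.53\ {\rm MHz}.
\end{equation}
Similarly, the $J=1$ singlet part of $Ra$ is $-({\rm i}/\xi)(1+Q')^{-1}s$, with $Q'=K_{\rm c}K_{\rm B}/\xi^2$ obeying the same bounds as $Q$. The first two terms of its expansion are annihilated by $\Pi$, so
\begin{equation}
\label{eq:PRa}
\xi\|\Pi Ra\|\le0.038\times0.0078<3.0\times10^{-4}.
\end{equation}

\subsection{Transfer efficiency}

We take $|\Omega_1|=2\pi\times4$~MHz, $T=50\,\mu$s and $\rho=0.1$. This up-leg coupling is about three times the single-line value used in~\cite{Park2015b}. Then $\epsilon=7.162\times10^{-3}$, $\epsilon'\le7.41\times10^{-3}$, $y_0\le1.67\times10^{-3}$ and $\nu\le0.016$, and the assumptions of section~\ref{s:pulses} hold. Equations~(\ref{eq:P}), (\ref{eq:Delta}), (\ref{eq:g}) and~(\ref{eq:sigma}) give
\begin{equation*}
\sqrt P\ge0.99604,\qquad\Delta\le4.5\times10^{-4}.
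\end{equation*}
The residual in the unwanted ground states has norm $|w_2|\,\|\Pi\tilde e\|$. With~(\ref{eq:PRb}) and~(\ref{eq:PRa}), and $w=2$~MHz,
\begin{equation*}
\Delta_{\rm n}\le\left(\frac{3.0\times10^{-4}}{0.992}+\frac{0.53\,y_0}{2\times0.992^2}\right)\int_0^D\frac{{\rm d}Y}{\sqrt{Y(1.984-Y)}}\le1.2\times10^{-3},
\end{equation*}
the integral being less than 1.58.

It follows that $\sqrt\eta$ and $|\zeta^\dagger\tilde\psi|$ both exceed 0.9943. Since $\|\tilde e\|^2\le5\times10^{-6}$, both $\sqrt{1-\eta}$ and, by~(\ref{eq:zn}), $\|\zeta_{\rm n}\|$ are below 0.11. Equation~(\ref{eq:lower}) now gives $\sqrt\eta\ge0.99585$. Combining this with~(\ref{eq:max}) at $\chi=1.54\times10^7$, we obtain
\begin{equation}
99.17\%\le\eta\le\eta_{\rm max}<99.29\%.
\end{equation}
Table~\ref{t:loss} compares the pathway with transfer through a single line. The down-leg Rabi frequency, referred to the deperturbed singlet level, stays below $2\pi\times190$~MHz by~(\ref{eq:P}) and ends near $2\pi\times60$~MHz. For comparison, $2\pi\times123$~MHz was measured in the 360~THz complex~\cite{Park2015a}.

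\begin{table}
\centering
\begin{tabular}{l | c}
Transfer & Loss $1-\eta$\\
\hline\hline
Balanced STIRAP, one line & $\gtrsim2.6\%$\\
Best three-level transfer, one line, equation~(\ref{eq:line}) & $\ge1.07\%$\\
Tune-out pathway, equation~(\ref{eq:lower}) & $\le0.83\%$\\
Any pulse sequence, equation~(\ref{eq:max}) & $\ge0.71\%$\\
\hline
\end{tabular}
\caption{\label{t:loss} Calculated loss for $|\Omega_1|\le2\pi\times4$~MHz and $T=50\,\mu$s. The single-line entries use the most favorable value $f=0.66$. The first is the approximate expression $\eta=\exp(-\pi^2\Gamma/f\Omega_1^2T)$ used in~\cite{Maddox2024}.}
\end{table}

\subsection{Range of validity}

The upper bound~(\ref{eq:max}) holds for any triplet spin state. Its near saturation relies on the $J=1$ part of $a$ being the state $s$. A real Feshbach molecule also has a closed-channel component, which can dominate the up-leg coupling~\cite{Bause2021}. If $s$ carries a share $W$ of the $J=1$ strength, the angle found above gives $\sigma\ge\cos(\arccos\sqrt W+0.015)$. For example, a triplet state with $m_{\rm K}=-4$ whose electron and sodium spins couple to $|1/2,1/2\rangle$ has $W=3/4$. Then $\sigma^2\ge0.73$, still above any single line. We have not determined $W$ for the molecules of~\cite{Park2015a}.

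The sequence is not adiabatic, and it is less tolerant of a two-photon detuning $\delta$ than STIRAP. To lowest order in $\delta$ and $\epsilon$, the added loss is $(\delta\int x\sqrt p\,{\rm d}t)^2\approx(\delta T/3)^2$. In our example this estimate is 0.1\% at $\delta=2\pi\times300$~Hz. The pathway therefore calls for a stable magnetic field and for molecules held in a lattice or in tweezers, or else for shorter and stronger pulses. Laser noise, the singlet admixture of the Feshbach state, hyperfine mixing of different $J$, and other vibrational levels lie outside our model. The numbers above are bounds within that model, and they have not been tested experimentally.

\section{Conclusion}

We have derived the exact efficiency limit of two-photon transfer through a spin-orbit coupled pair of decaying levels as a function of the up-leg pulse energy, together with pulses that attain it. The limit depends on the spin-orbit coupling and the linewidths, but not on how close the two levels are to degeneracy, and no hyperfine structure can raise it. At the tune-out frequency between the mixed levels, a strong down-leg laser undoes the dilution of the triplet strength by both singlet mixing and hyperfine splitting. In the spectroscopic model of \nak, for the open-channel spin state, this gives a transfer within 0.12 percentage points of the limit and beyond the reach of any three-level transfer through a single line. The same construction applies to other triplet-to-singlet pathways in which spin-orbit coupling is large compared with the hyperfine structure and the up-leg is the scarce resource.

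\end{document}
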